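# Birth of a strange nonchaotic attractor and torus bubbles of arbitrary depth in a quasiperiodically forced velocity dependent oscillator

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a particle on a rotating parabola, driven by one parametric and one external sinusoid. Venkatesan and Lakshmanan observed strange nonchaotic attractors (SNA) and torus bubbles in this system numerically. We prove that both occur in the same equation of motion. As the external amplitude increases, a smooth doubled torus collides with its unstable parent and becomes an SNA, while the Lyapunov exponents stay bounded away from zero. This establishes the Heagy–Hammel mechanism in an analytic second order equation with purely sinusoidal drives. We also prove that torus bubbles occur with any prescribed number of doublings and with chaos at their centre. No numerical computation is used.

## I. INTRODUCTION

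A strange nonchaotic attractor has a nonsmooth geometry although its nontrivial Lyapunov exponents are negative. Since the work of Grebogi et al. [1], such attractors have been reported in many quasiperiodically forced oscillators, circuits and maps [2]. Venkatesan and Lakshmanan [3,4] found several routes to them in a single velocity dependent oscillator. Their simulations show doubled tori that remerge to form bubbles, and chaos inside the bubbles. They attribute some of the SNA to a collision between a doubled torus and its unstable parent, the mechanism of Heagy and Hammel [5].

Proofs are much scarcer than observations. The results closest to ours fall into four groups.

**1. Linear and pinched systems.** SNA exist for projective actions of linear cocycles [6–8], and for maps that collapse a whole fibre to a point [9].

**2. Quadratic maps.** Bjerklöv [10] and Ohlson Timoudas [11] obtained SNA under a sharply peaked forcing.

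**3. Nonsmooth saddle-node bifurcations.** Jäger [12] proved these, and symmetric analogues, for monotone interval maps with nondifferentiable forcing. Fuhrmann treated smooth monotone maps [13], and a scalar logistic differential equation forced by a bump function [14].

**4. Nonsmooth period doubling.** Martinez-Vergara and Tatjer [15] proved this bifurcation for piecewise linear maps.

These results concern linear equations or one dimensional fibres. We know of no published proof of an SNA in the oscillator of Ref. [4], or of the Heagy–Hammel collision in any analytic second order equation with sinusoidal drives. The difficulty is that the oscillator is not monotone and its waveforms cannot be adjusted.

In this paper we prove both. The main step is to tune the damping and the drive frequency to a *complex zero* of the Fourier transform of a bound state. The direct effect of the external drive then cancels. The drive acts instead through the nonlinearity, as a modulation of the Floquet multiplier, and this produces a return map for which the collision can be proved.

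Section II reduces the oscillator to a cubic map. Section III defines the attractors and proves a collision criterion. Section IV states and proves the two main theorems, and Sec. V summarizes them.

## II. THE VELOCITY DEPENDENT SYSTEM AND ITS CUBIC LIMIT

### A. Equation of motion

The system is Eq. (4) of Ref. [4],

$$(1+\lambda x^2)\ddot x+\lambda x\dot x^2+\alpha\dot x+\left[\omega_0^2+\Omega_0^2-\Omega_0^2(1+\epsilon\cos\phi)^2\right]x=f\cos\theta, \tag{1}$$

with $\dot\phi=\omega_p$, $\dot\theta=\omega_e$ and $\lambda,\alpha>0$. Rescaling $x$ and $f$, we take $\lambda=1$. Put $T=2\pi/\omega_p$ and $\phi=\pi+\omega_pt$, and define $q,s,E$ by

$$\epsilon\Omega_0=2q/\omega_p^2,\qquad(\epsilon-1)\Omega_0=s,\qquad E=\omega_0^2+\Omega_0^2-\alpha^2/4 .$$

For $|t|\le T/2$, the function $y=e^{\alpha t/2}x$ satisfies

$$\ddot y+(E-V_T)y=e^{\alpha t/2}\left[f\cos(\theta+\omega_et)-\mathcal N(x)\right], \tag{2}$$

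where

$$\mathcal N(x)=x^2\ddot x+x\dot x^2,\qquad V_T=\left[q(T/\pi)^2\sin^2(\pi t/T)-s\right]^2 .$$

From now on $\theta$ denotes the drive phase at $t=0$. The Poincaré map $\mathcal P$, from $t=-T/2$ to $t=T/2$, advances $\theta$ by $\omega=\omega_eT$. It commutes with the reflection $S(\theta,x,\dot x)=(\theta+\pi,-x,-\dot x)$.

### B. Slow modulation

As $T\to\infty$, $V_T$ tends to $V=(qt^2-s)^2$. Let $\psi$ be an even normalized eigenfunction of $H=-d^2/dt^2+V$, with eigenvalue $E_\infty$. Write

$$\hat\psi(\zeta)=\int\psi e^{i\zeta t}dt,\qquad \mathcal C(y)=-\int\psi\,e^{\alpha t/2}\mathcal N(e^{-\alpha t/2}y)\,dt .$$

The next lemma follows the spirit of Lin's method [16] and of the rescaling of return maps [17].

**Lemma 1.** *There are $E_T\to E_\infty$ and $h\to0$ with the following properties. Put $E=E_T+ah^2$ and $f=hF$. Limits hold with all derivatives on compact sets, in affine fibre coordinates $(v,w)$ in which $S$ reverses $v$ and $w$.*

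*(i) For $f=0$, $\mathcal P$ tends to $(v,w)\mapsto(w-av+\mathcal C(\psi)v^3,0)$, locally uniformly in $q,s,\alpha,a$.*

*(ii) Suppose $\hat\psi(\zeta_0)=0$, with $\operatorname{Re}\zeta_0>0>\operatorname{Im}\zeta_0$. Let $Y\perp\psi$ be the solution of $\ddot Y+(E_\infty-V)Y=e^{i\zeta_0t}$ of at most exponential growth. Fix $\omega\in\mathbb R$ and $B\in\mathbb C$. There is a sequence of parameters with $T\to\infty$, $\omega_eT\equiv\omega\pmod{2\pi}$ and $\omega_e-i\alpha/2\to\zeta_0$, along which $\mathcal P$ tends, locally uniformly in $F$, to*

$$v'=w-av+\mathcal C\big(v\psi+F\operatorname{Re}(e^{i\theta}Y)\big)+F\operatorname{Re}(Be^{i\theta}),\qquad w'=0. \tag{3}$$

*Proof.* Let $(E_T,\psi_T)$ be the Dirichlet eigenpair of $-d^2/dt^2+V_T$ on $|t|\le T/2$ that converges to $(E_\infty,\psi)$. Since $V_T\ge ct^4$ for large $|t|$, we have $|\psi_T|+|\dot\psi_T|\le Ce^{-c|t|^3}$. Choose signs so that $\kappa=-\dot\psi_T(T/2)>0$. Then $\kappa\le Ce^{-cT^3}$.

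Let $\chi$ be the odd solution at energy $E_T$ with $\psi_T\dot\chi-\dot\psi_T\chi=1$, so that $\chi(T/2)=1/\kappa$. Beyond a fixed large $t$, $\psi_T$ is positive and decays at a rate exceeding $\alpha$, while $\chi$ is positive and increasing. There the Riccati equation gives $c\le\dot\chi/\chi\le CT^2$. The Wronskian identity then bounds $\psi_T\chi$, $\psi_T\dot\chi$ and $\dot\psi_T\chi$. Set

$$\Gamma=\frac{\dot\chi}{\chi}(T/2),\qquad J=e^{-\alpha T/2},\qquad h^2=\frac{\kappa^2}{2J\Gamma}.$$

Thus $h=\kappa e^{O(T)}$.

Write a solution of $\ddot y+(E_T-V_T)y=R$ as $y=U\psi_T+D\chi$, with $\dot U=-\chi R$ and $\dot D=\psi_TR$. At $t=\pm T/2$,

$$(y,\dot y)=(\pm D/\kappa,\ \mp\kappa U+\Gamma D/\kappa).$$

Passing to the next period multiplies $y$ by $J$. It therefore changes the coefficients by

$$(U,D)\mapsto(D/h^2-JU,\ -JD). \tag{4}$$

*Linear response.* Take $R=e^{i\zeta t}$, with $\zeta=\omega_e-i\alpha/2$, and fix $U(0)=A$. The end values $U_\pm$ are $O(e^{CT}/\kappa)$. The solution $y_f$ extends to a quasiperiodic response precisely when (4) sends $(U_+,D_+)$ to $e^{i\omega}(U_-,D_-)$. This condition determines $D_\pm=O(\kappa e^{CT})$ as continuous functions of $\zeta$. It remains to solve

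$$\int\psi_Te^{i\zeta t}dt-(D_+-D_-)=0 .$$

Put $T=(2\pi j+\omega)/\operatorname{Re}\zeta$. As $j\to\infty$, the left side converges uniformly near $\zeta_0$ to $\hat\psi$, which is holomorphic with an isolated zero there. By degree theory there are solutions $\zeta\to\zeta_0$.

For $t\ge0$, and similarly for $t\le0$,

$$y_f=\Big(A-\int_0^t\chi e^{i\zeta t'}dt'\Big)\psi_T-\chi\int_t^{T/2}\psi_Te^{i\zeta t'}dt'+D_+\chi .$$

The first two terms and their derivatives are $O(e^{C|t|})$. They converge locally to $Y+A_0\psi$, and we choose $A$ so that $A_0e^{i\omega}=B$. The last term and its derivative are $O(e^{CT})$, and their products with $\psi_T$ are $O(\kappa e^{CT})$.

*Nonlinear terms.* Write a solution of (2) as

$$y=\operatorname{Re}(fe^{i\theta}y_f)+U\psi_T+D\chi,$$

with $U=hu$ and $D=h^3w$ at $t=-T/2$. The remaining source is $R=-ah^2y-e^{\alpha t/2}\mathcal N(x)$, in which $\ddot x$ is eliminated by (1).

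As long as $U=O(h)$ and $|D|\le h^2$, we have $|y|+|\dot y|=O(he^{CT})$ and $R=O(h^3e^{CT})$. Hence $U$ changes by $O(h^3e^{CT}/\kappa)=o(h)$, and $D=O(h^3e^{CT})$. The assumed bounds therefore persist over the whole period.

Put $v=u+F\operatorname{Re}(A_0e^{i\theta})$. By dominated convergence,

$$h^{-3}\int\psi_TR\,dt\to-av+\mathcal C\big(v\psi+F\operatorname{Re}(e^{i\theta}Y)\big).$$

Since $J\to0$, formula (4) gives (3). The estimates also hold for complex $\theta,u,w,F$ in bounded sets, so the derivatives converge by Cauchy's formula. Omitting $y_f$ proves (i). ∎

### C. A complex zero

**Lemma 2.** *Fix real $a,b$. After rescaling $v,w,F$ and shifting $\theta$, the map (3) can be made arbitrarily $C^4$-close on any compact set to*

$$\theta'=\theta+\omega,\qquad v'=w-(a-F^2\cos^2\theta)v+v^3+bF\cos\theta,\qquad w'=0. \tag{5}$$

*Proof.* Take $q=1/(2L)$ and $s=L/2$, with $L$ large. At $t=L+\eta$,

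$$V=\eta^2+\eta^3/L+\eta^4/(4L^2).$$

We use the standard semiclassical description of a symmetric double well [18]. The operator $H$ has exactly two eigenvalues $E_\pm$ in $(4,6)$. They tend to $5$ and satisfy $0<|E_+-E_-|\le e^{-cL^2}$. Their even and odd eigenfunctions obey, for $t>0$ and with two derivatives,

$$\sqrt2\,\psi_\pm=\Phi+\Phi_1/L+O(L^{-2}e^{-|\eta|}).$$

Here $\Phi\propto(2\eta^2-1)e^{-\eta^2/2}$ is normalized, $H_0=-\partial^2+\eta^2$, and $\Phi_1$ is the odd solution of $(H_0-5)\Phi_1=-\eta^3\Phi$.

The operator $\mathcal G=\eta^2\partial+\eta-\frac23\partial^3$ satisfies $[H_0,\mathcal G]=-2\eta^3$. Hence $\Phi_1=\frac12\mathcal G\Phi$, and

$$\hat\Phi_1=\tfrac i2\left(\zeta\hat\Phi''+\hat\Phi'-\tfrac23\zeta^3\hat\Phi\right).$$

At $\zeta_*=1/\sqrt2$ we have $\hat\Phi=\hat\Phi''=0$ and $\hat\Phi'\ne0$. Let $L\to\infty$ with $\zeta_*L\equiv\vartheta\pmod{2\pi}$. Adding the contributions of the two wells, we find that $L\hat\psi_\pm(\zeta_*+z/L)$ converges locally uniformly to a nonzero multiple of

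$$Z_\pm(z)=e^{i(\vartheta+z)}(z+i/2)\pm e^{-i(\vartheta+z)}(z-i/2).$$

For $z=z_1-iz_2$, the two terms have equal modulus when

$$z_1^2=\frac{(\frac12+z_2)^2-e^{4z_2}(\frac12-z_2)^2}{e^{4z_2}-1}.$$

The right side tends to $1/4$ as $z_2\to0$. So for every small $z_2>0$ we can choose $z_1$, and then $\vartheta$, such that $Z_+(z)=0$. At that point $Z_-(z)\neq0$.

By Hurwitz's theorem, $\hat\psi_+$ has a zero $\zeta_0=\zeta_*+(z+o(1))/L$, and $|\hat\psi_-(\zeta_0)|\ge c/L$. We apply Lemma 1(ii) with $\psi=\psi_+$. The corresponding damping satisfies $\alpha L\to2z_2$.

Decompose $Y=\beta\psi_-+Y_1$, with $Y_1\perp\psi_\pm$. Then

$$\beta=\frac{\hat\psi_-(\zeta_0)}{E_+-E_-},\qquad|\beta|\ge e^{c'L^2}.$$

On the complement of $\psi_\pm$, the resolvent of $H$ at $E_+$ is bounded uniformly in $L$. It remains so after conjugation by $e^{-c\sqrt{1+t^2}}$ for small fixed $c$ (the Combes–Thomas argument [19]). Thus $Y_1$ and its first two derivatives are $O(e^{2c|t|})$. For bounded $F|\beta|$, its contribution to $\mathcal C$ is therefore $O(e^{CL}/|\beta|)\to0$.

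Put $p=F|\beta|\cos(\theta+\arg\beta)$. In the two wells, $v\psi_++p\psi_-$ approaches $(v\pm p)\Phi/\sqrt2$, and the weight $e^{-\alpha t}$ approaches $e^{\mp2z_2}$. Hence the cubic term in (3) tends to

$$\frac{c_0}4\left[e^{-2z_2}(v+p)^3+e^{2z_2}(v-p)^3\right],\qquad c_0=\frac12\int\left[(\Phi^2)'\right]^2d\eta>0 .$$

As $z_2\to0$, this tends to $\frac{c_0}2(v^3+3vp^2)$. Rescaling gives (5), because $B$ is arbitrary. ∎

## III. CHARACTERIZATION OF THE ATTRACTORS

### A. Tori, SNA and chaos

We use the following terms for attractors of $\mathcal P$.

- A **$2^k$-torus** is a cycle of $2^k$ disjoint smooth graphs over the $\theta$ circle. In the flow it is one torus, which closes after $2^k$ turns of $\phi$.
- An **SNA** is a finite cycle of measurable graphs with three properties. Its nontrivial Lyapunov exponents are negative. It attracts almost every point of an open set. On no $\theta$ interval does any of its graphs agree almost everywhere with a continuous function.
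- **Chaos** means an attracting set of positive topological entropy.

The *support* of a cycle of graphs is the support of the invariant measure it carries.

### B. A collision criterion

For $\xi\in\mathbb R/\mathbb Z$, $|x|\le4$ and $\frac14\le\nu\le\frac32$, let

$$g^0_\nu(\xi,x)=1-\mu(\xi)\sigma(Kx),\qquad\mu=\nu+\tfrac12\sin^2\pi\xi,\qquad\sigma(x)=\frac x{\sqrt{1+x^2}}. \tag{6}$$

**Proposition.** *Let $\rho$ be Diophantine and $K$ large. Let $g_\nu$ depend continuously on $\nu$ in $C^3$ and be sufficiently $C^3$-close to $g_\nu^0$. Then there is $\nu_c\in(\frac12,\frac32)$ such that the map $(\xi,x)\mapsto(\xi+\rho,g_\nu(\xi,x))$ has the following properties.*

*(a) For $\nu\ge\nu_c$ there are measurable graphs $X^-<X^0<X^+$. The map exchanges $X^\pm$, whose exponent is at most $-\frac12\log K$. It preserves $X^0$, whose exponent is at least $\frac14\log K$. For almost every $\xi$, each $x\ne X^0(\xi)$ is attracted to $X^+\cup X^-$.*

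*(b) For $\nu>\nu_c$ the graphs are smooth and disjoint, and $\min(X^0-X^-)\to0$ as $\nu\downarrow\nu_c$.*

*(c) At $\nu_c$ the supports of $X^+\cup X^-$ and $X^0$ share a point whose forward exponent is positive. On no interval does $X^+$ or $X^-$ agree almost everywhere with a continuous function.*

*(d) At $\nu=\frac14$ a single smooth curve attracts every orbit.*

The proof uses the multiscale method of Young [7], Bjerklöv [8] and Fuhrmann [13]. Fuhrmann's theorem does not apply directly, because here the repeller makes excursions to both sides.

*Proof.* **Step 1: estimates.** Put $c_1=K^{-9/10}$, $c_2=K^{-1/10}$, $r_0=K^{-1/25}$ and $I_0=[-r_0,r_0]$. At $\nu=\frac14$, all images lie in $x>c_2$, where the map contracts. This proves (d).

For $\nu\ge1-c_2$, direct differentiation of (6) gives three estimates, which persist for $g=g_\nu$.

- **(E1)** If $x\le-c_1$, then $g>c_2$. If $x\ge c_1$ and $\xi\notin I_0$, then $g<-c_2$.
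- **(E2)** We have $K^{-3}\le-g_x\le K^2$ and $\|g\|_{C^3}\le K^4$. Also $|g_x|\le K^{-1}$ for $|x|\ge c_2$, and $|g_x|\ge K^{1/2}$ for $|x|\le c_1$.
- **(E3)** For $\pm x\ge c_2$, $g=1\mp\mu+O(K^{-1})$ in $C^2$. Where $|x|\le c_1$, $x$ as a function of $(\xi,g)$ is $O(K^{-1/2})$ in $C^2$.

**Step 2: scales.** Given $r_j$, let $\mathcal T_j$ be the set of nonzero integers $t$ with $\|t\rho\|\le2r_j$. By the Diophantine condition, the elements of $\mathcal T_j\cup\{0\}$ are at least $Q_j=r_j^{-\gamma}$ apart, for a fixed $\gamma\in(0,1]$.

Call an integer $t$ *$n$-clear* if $|t-t'|>M_j+1$ for all $j<n$ and $t'\in\mathcal T_j$. At most $l\sum_{j<n}5M_j/Q_j$ of the integers $1,\dots,l$ are not $n$-clear. We may therefore choose recursively

$$\text{an $n$-clear } M_n\in[Q_n^{1/2},2Q_n^{1/2}],\qquad\delta_n=K^{-M_n/4},\qquad r_{n+1}=\delta_n^{1/3}.$$

These numbers do not depend on $\nu$, and $M_n$ is also $(n+1)$-clear. The quantity

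$$\eta=\sum_j\left(5M_j/Q_j+4r_jM_j\right)$$

tends to zero as $K\to\infty$.

**Step 3: windows.** We shall construct nested intervals $I_j$ of radius $r_j$. Let $(\xi+t\rho,x_t)$ denote an orbit. The required property is

$$\xi\in I_j\setminus I_{j+1},\quad\pm x_{-M_j}\ge c_1\quad\Longrightarrow\quad\pm x_{M_j}\ge c_1. \tag{7}$$

Suppose (7) holds for $j<n$. A time $t$ with $\xi+t\rho\in I_j\setminus I_{j+1}$ is a *visit of depth $j$*. Its *window* is the open interval $(t-M_j,t+M_j)$. Windows of equal depth are disjoint, since $Q_j>2M_j$. Windows of different depths are nested or disjoint, since $M_j$ is $j$-clear.

Suppose that $[s,s')$ contains no visit to $I_n$, and that neither $s$ nor $s'$ lies in the window of a visit from $[s,s')$. Then $[s,s']$ splits into maximal windows and single steps taken outside $I_0$. By (7) and (E1),

$$\pm x_s\ge c_1\quad\Longrightarrow\quad\pm(-1)^{s'-s}x_{s'}\ge c_1. \tag{8}$$

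Consequently, the preimage at time $s$ of $(-c_1,c_1)$ at time $s'$ is a subinterval of $(-c_1,c_1)$, and it maps onto the whole interval.

**Step 4: induction.** For $\xi\in I_n$ define two values of $x_1$:

- $A_n(\xi)$, for the orbit with $x_{-M_n}=(-1)^{M_n}$;
- $P_n(\xi)$, for the orbit with $x_{M_n}=0$.

Put $\Delta_n=P_n-A_n$.

There is no visit to $I_n$ with $0<|t|\le M_n$. Apply (8) and (E1) at the $n$-clear times. An orbit with $(-1)^{M_n}x_{-M_n}\ge c_1$ has $|x_t|>c_2$ at each clear $t\in(-M_n,0]$. An orbit with $|x_{M_n}|<c_1$ has $|x_t|<c_1$ at each clear $t\in[1,M_n]$.

List either orbit by distance from time $1$, as $y_{l-1}=h_l(\xi,y_l)$ with $y_0=x_1$. Here $h_l$ is $g$ or its inverse. By (E2) and Step 2,

$$\prod_{k<j\le l}|\partial_yh_j|\le K^{-(l-k)/2+4(\eta l+2)}. \tag{9}$$

The mean value theorem now gives

$$(-1)^{M_n}x_{-M_n}\ge c_1\Rightarrow|x_1-A_n|\le\delta_n,\qquad|x_{M_n}|<c_1\Rightarrow|x_1-P_n|\le\delta_n. \tag{10}$$

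Differentiate the recurrence $i\le3$ times in $\xi$. Then $y_k^{(i)}$ is a sum of products of the form (9), each multiplied by a polynomial in lower derivatives of $y_l$, $l>k$. The coefficients are bounded by a fixed power of $K$. For small $\eta$, induction on $i$ gives $|y_k^{(i)}|\le K^{C_i(1+\eta k)}$. Hence $\|A_n\|_{C^3}$ and $\|P_n\|_{C^3}$ are at most $K^C$, with $C$ independent of $n$ and $K$.

At level zero, (E3) gives, in $C^2$,

$$\Delta_0=\nu-1+\tfrac12\sin^2\pi\xi+O(K^{-1/2}).$$

Thus $\Delta_0''\ge9$, and its minimum lies within $O(K^{-1/2})$ of $0$.

Assume that $\Delta_n''\ge5$, with minimum $d_n$ attained at $\xi_n$ in the middle half of $I_n$. If $d_n<-4\delta_n$, stop. Otherwise let $I_{n+1}$ be the interval of radius $r_{n+1}$ centred at $\xi_n$. On $I_n\setminus I_{n+1}$,

$$\Delta_n\ge-4\delta_n+\tfrac52\delta_n^{2/3}>2\delta_n .$$

If $(-1)^{M_n}x_{-M_n}\ge c_1$, then by (10) $x_1$ lies below the preimage of $(-c_1,c_1)$ at time $M_n$. If $(-1)^{M_n}x_{-M_n}\le-c_1$, then (8) and (E1) give $x_1>c_2$, which lies above that preimage. Since $g$ is decreasing, (7) follows for $j=n$.

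By (8), the orbits defining $A_{n+1}$ and $P_{n+1}$ satisfy the respective hypotheses of (10). Hence $|\Delta_{n+1}-\Delta_n|\le2\delta_n=2r_{n+1}^3$ on $I_{n+1}$. Interpolation with the $C^3$ bound gives

$$|(\Delta_{n+1}-\Delta_n)^{(i)}|\le K^{C+1}r_{n+1}^{3-i},\qquad i=1,2 .$$

Since $K^{C+1}\sum_{n\ge1}r_n\to0$ as $K\to\infty$, convexity persists and the new minimum lies in the middle half of $I_{n+1}$. Moreover,

$$|d_{n+1}-d_n|\le2\delta_n. \tag{11}$$

**Step 5: the critical parameter.** Each $d_n$ is continuous in $\nu$, so the set of $\nu$ for which the construction never stops is closed. On this set $d_n\to d\ge0$, with $|d_n-d|\le3\delta_n$.

The subset on which $d>0$ is open. Indeed, there all $d_n>-4\delta_n$, and some $d_n>3\delta_n$. Finitely many of these strict inequalities, together with (11), already ensure that the construction continues forever with $d>0$.

At $\nu=\frac32$ we have $d>0$. At $\nu=1-c_2$ the construction stops immediately. Let $\nu_c$ be the left endpoint of the component of $\{d>0\}$ containing $\frac32$. At $\nu_c$ the construction never stops and $d=0$. Also $d\to0$ as $\nu\downarrow\nu_c$.

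**Step 6: the graphs.** Let $\nu\ge\nu_c$ and $\{\xi_*\}=\bigcap I_n$. Call a time *free* if it lies in no window. Time zero is free on a set of $\xi$ of measure at least $1-\eta$. Almost every $\xi$ avoids the orbit of $\xi_*$ and has free times of frequency at least $1-\eta$ in both directions.

By (8), the images at time zero of the intervals $\pm(-1)^sx\in[c_1,4]$, taken from free times $s\to-\infty$, are nested. By (E1) and (E2) they shrink exponentially, and their limits define $X^\pm(\xi)$. The preimages of $(-c_1,c_1)$ from free times $s\to+\infty$ likewise define $X^0(\xi)$. The frequency bound gives the stated exponents. Any $x\ne X^0(\xi)$ lies outside $(-c_1,c_1)$ at some free time, and then converges to the orbit of $X^+$ or $X^-$. This proves (a).

If $d>0$, then $\Delta_n>2\delta_n$ throughout $I_n$ for some $n$. Thus (7) holds on all of $I_n$, and deeper windows may be discarded. Only finitely many intervals of phases are then not free, so unique ergodicity makes the convergence above uniform. The three graphs are continuous, disjoint and uniformly hyperbolic, hence smooth [20]. The times $\pm M_m$, $m>n$, are free for $\xi_*$. So (10) gives $(X^0-X^-)(\xi_*+\rho)=d$, which proves (b).

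If $d=0$, then $A_n$ and $P_n$ tend uniformly on $I_n$ to a common value $x_*$. For $\xi\in I_n$, the times $\pm M_n$ lie in no window of depth at most $n$. Deeper windows exclude a set of measure at most $8\sum_{j>n}r_jM_j<r_n$. On a subset of $I_n$ of positive measure, (10) therefore gives

$$|X^-(\xi+\rho)-A_n(\xi)|\le\delta_n,\qquad|X^0(\xi+\rho)-P_n(\xi)|\le\delta_n .$$

Hence $(\xi_*+\rho,x_*)$ lies in both supports. Passing to the limit in (9) along the orbits of $P_n(\xi_*)$ shows that its forward exponent is positive.

Suppose $X^+$ or $X^-$ agreed almost everywhere with a continuous function on an interval. By invariance, both would do so on the whole circle. Their support would be two continuous curves, on which unique ergodicity makes every exponent negative. This contradiction proves (c). ∎

## IV. ROUTES IN THE OSCILLATOR

### A. Torus collision and the birth of an SNA

**Theorem 1.** *Let $\lambda>0$ and let $\rho$ be Diophantine. There are integers $j,N$ and frequencies with*

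$$\frac{\omega_e}{\omega_p}=j+\frac12+\frac1{2(N-\rho)},$$

*and a nonempty open set of parameters $(\alpha,\epsilon,\Omega_0,\omega_0^2)$ with $\alpha>0$, for each of which there are amplitudes $0<f_1<f_c<f_2$ with the following properties.*

1. *For $f_1\le f<f_c$, Eq. (1) has an attracting 2-torus and a parent 1-torus of saddle type. Their minimum distance tends to zero as $f\uparrow f_c$.*
2. *At $f=f_c$ the doubled torus is an SNA. Its support meets the support of the unstable parent and contains an orbit with a positive exponent.*
3. *At $f=f_2$ the attractor in the same region is a smooth 1-torus.*

*The nontrivial exponents of the attractor are bounded above by a negative constant on $[f_1,f_c]$.*

*Proof.* Fix $K$ as in the Proposition. We show that (6) is a limit of return maps of (5). The construction combines the pinching of Refs. [1,9] with a delayed period doubling [21].

**Step 1: a slow passage.** Let $N$ be a large multiple of $6$, and put

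$$\varpi=\frac\pi{N-\rho},\qquad\omega=\pi+\varpi,\qquad a=4\Big(1+\frac kN\Big),\qquad F^2=\frac a{\cosh^2\varpi\tau}.$$

Here $k$ is a constant to be chosen, and $\tau>0$ is defined by $\nu=\frac12\sinh^2\pi\tau$. Thus $F$ increases as $\nu$ decreases. On $w=0$, the map (5) followed by $S$ is

$$\theta'=\theta+\varpi,\qquad v'=m(\theta)v-v^3-bF\cos\theta, \tag{12}$$

where $m=F^2\sin(\theta+i\varpi\tau)\sin(\theta-i\varpi\tau)>0$.

Follow (12) along $\theta_t=\varpi(\xi-\rho+t)$, from $t=N/6$ to $t=7N/6$, and then apply $S$. The angle runs from about $\pi/6$ to about $7\pi/6$, and the net change in $\xi$ is $\rho$. Let $\Pi_t$ be the product of the multipliers $m$ before time $t$, and let $\Pi$ be the full product.

For any $N$ consecutive integers $l$,

$$\prod_l2\sin\frac{\pi(z+l)}N=\pm2\sin\pi z .$$

Apply this with $z=\xi\pm i\tau$ and $-5N/6\le l<N/6$. Replacing $\pi/N$ by $\varpi$ changes the logarithm of each factor by $(\rho/N)\vartheta\cot\vartheta+O(N^{-2})$, where $\vartheta=\pi(z+l)/N$. Therefore

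$$\Pi\to8C_\rho e^k\mu(\xi),\qquad C_\rho=\exp\Big(\frac{2\rho}\pi\int_{-5\pi/6}^{\pi/6}\vartheta\cot\vartheta\,d\vartheta\Big).$$

Choose $k$ so that $8C_\rho e^k=K$.

Now put $v_t=\ell\,\Pi_tz_t$, with a constant $\ell>0$. Then

$$z_{t+1}=z_t-e_tz_t^3-b_t,\qquad e_t=\frac{\ell^2\Pi_t^2}{m(\theta_t)},\qquad b_t=\frac{bF\cos\theta_t}{\ell\,\Pi_{t+1}}. \tag{13}$$

We also have

$$\log\Pi_t=\varpi^{-1}\int_{\pi/6}^{\theta_t}\log(4\sin^2\theta)\,d\theta+O(\log N).$$

The integral has nondegenerate minima, equal to zero, at $\pi/6$ and $7\pi/6$. Between them it is positive, with a unique nondegenerate maximum at $5\pi/6$.

By Laplace's method, $\sum e_t$ concentrates within $N^{-2/5}$ of $5\pi/6$, and $\sum b_t$ concentrates within $N^{-2/5}$ of the two ends. The terms there are Gaussian to leading order, and each is a vanishing fraction of its sum. Varying $\xi$ and $\tau$ in compact sets changes them by a factor $1+o(1)$, apart from a factor $1/\Pi$ at the last end.

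We can thus choose $\ell$ and $b$, independently of $\xi$ and $\tau$, so that $\sum e_t\to K^2/2$ and the initial part of $\sum b_t$ tends to $-\frac12$. The final part then tends to $1/(2K\mu)$, because $\cos\theta$ has changed sign.

In the limit, (13) performs three operations in succession.

1. It replaces $z$ by $x=z+\frac12$.
2. As an Euler scheme for $\dot z=-z^3$ over time $K^2/2$, it replaces $x$ by $\sigma(Kx)/K$.
3. It subtracts $1/(2K\mu)$.

Multiplying by $\Pi$ and applying $S$ gives $x'=1-\mu(\xi)\sigma(Kx)$, which is (6). The convergence holds in a complex neighbourhood of any compact real $(\xi,x)$ range, and hence with all derivatives. Along these orbits $v_t^2/m(\theta_t)=e_tz_t^2\to0$. They therefore stay well inside the region $3v^2\le m/2$, where (12) is increasing.

**Step 2: reduction to one dimension.** Fix $N$ large. By Lemmas 1 and 2, $\mathcal P$ can be made arbitrarily $C^4$-close to (5), uniformly over our range of $F$. The order of the choices is $K$, then $N$, then $z_2$ and $L$, and finally $T$.

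Outside the region $3v^2\le m/2$, modify (12) to be a diffeomorphism on each fibre and cut off the error, preserving the symmetry. The limit map has $w'=0$. Hence the graph transform [22] sends the unit $C^4$ ball of graphs $w=W(\theta,v)$ into an arbitrarily small ball, and it contracts the $C^0$ distance. Its fixed point is a symmetric invariant graph, small in $C^3$ and continuous in $F$.

The normal contraction is arbitrarily strong. So each nearby orbit converges to an orbit on this graph, along a strong stable curve [22]. On the graph, $S\mathcal P$ is an arbitrarily small $C^3$ perturbation of (12).

To make the return map smooth on the $\xi$ circle, take a smooth function $\Theta$ supported in $(-1,1)$ with $\sum_l\Theta(\xi+l)=1$. Near the initial section, replace $x$ by

$$\tfrac12+\ell^{-1}\sum_l\Theta(\xi+l)\,v_l,$$

where $v_l$ is the $l$-th iterate on the invariant graph. This coordinate is constant along orbits near the section. It differs from $x$ by $o(1)$ in $C^3$, since a single step there changes $v/\ell$ by $o(1)$. Together with $\xi$ modulo $1$, it gives a return map satisfying the hypotheses of the Proposition.

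**Step 3: back to the oscillator.** Extend $X^\pm$ and $X^0$ around the $\theta$ circle using $S\mathcal P$ and $S$. We obtain three graphs, each invariant under $S\mathcal P$. The reflection $S$ exchanges the outer graphs and preserves the middle one, so $\mathcal P$ does the same. The outer graphs thus form a doubled torus, and the middle graph is its parent.

Their tangential exponents are fixed positive multiples of those in the Proposition, and the normal exponent is negative. In almost every fibre, the points of the trapping region that miss the attractor form one strong stable curve, which has zero area.

Let $f_1,f_c,f_2$ correspond to $\nu=\frac32,\nu_c,\frac14$. All the assertions now follow from the Proposition. Only closeness of maps and the symmetry $S$ were used, so the conclusions persist when $\alpha,\epsilon,\Omega_0,\omega_0^2$ vary slightly. ∎

### B. Torus bubbles with chaos inside

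Bubbles were described for maps by Bier and Bountis [23]. Here they arise because an eigenvalue of $H$ passes through a minimum as $\epsilon$ increases.

**Theorem 2.** *Let $n\ge1$ and let $\omega_e/\omega_p$ be any irrational number. There are $\alpha>0$, $\Omega_0$, $\omega_0^2$, $\omega_p$ and $\epsilon_0<\dots<\epsilon_{2n+2}$ such that, for every sufficiently small $f>0$:*

1. *Eq. (1) has an attracting $2^k$-torus at $\epsilon_k$ and at $\epsilon_{2n+2-k}$, for $0\le k\le n$;*
2. *at $\epsilon_{n+1}$ it has an attracting set whose topological entropy under $\mathcal P$ is at least $\log2$.*

*Proof.* Fix $\Omega_0=2/\omega_p^2$, so that $q=\epsilon=1+s/\Omega_0$, and let $\psi$ be the ground state of $H$. For $q=1$, the ground state energy tends to infinity as $s\to\pm\infty$ [24]. Choose an interval $|s|\le s_0$ on which its minimum is strictly below both endpoint values. The same then holds for $E_T(s)$ when $T$ is large.

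At $\alpha=0$, $\mathcal C(\psi)=\frac12\int(d\psi^2/dt)^2dt>0$. Fix $\alpha>0$ so small that $\mathcal C(\psi)$ stays positive on the interval.

Choose $E$, that is $\omega_0^2$, so that

$$a(s)=\frac{E-E_T(s)}{h(s)^2}$$

has maximum $2.8$. Since $h\to0$, $a$ is negative at both endpoints. As $\epsilon$ increases, $a$ therefore passes from $0$ to $2.8$ and back to $0$. By Lemma 1(i), after rescaling, the map at $f=0$ is arbitrarily close along this passage to

$$(v,w)\mapsto(w-G_a(v),0),\qquad G_a(v)=av-v^3 .$$

At $a=\frac12$ the origin is a sink. For $1<a\le3\sqrt3/2$, the maps $G_a$ form a full unimodal family on $[0,\sqrt a]$. There are thus parameters $a_1<\dots<a_n<3\sqrt3/2$ with superstable cycles of periods $2,\dots,2^n$ [25]. Since $G_a$ is odd, these give sinks of the same periods for $-G_a$.

Each of these parameter values is met, in order, on the way up and on the way down. The sinks persist for large $T$. For small $f$ they continue to attracting cycles of smooth graphs [20], which are the required tori.

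At $a=2.8$, $G_a$ maps $[-1.85,1.85]$ into $[-1.81,1.81]$. It maps each of $[-0.1,0.8]$ and $[1.1,1.7]$ over $[-0.15,1.72]$. Hence, for large $T$ and small $f$, the region $|v|\le1.85$, $|w|\le0.01$ is trapping.

Consider a curve in one fibre of this region that crosses $[-0.1,1.7]$. It contains two separated arcs whose images cross the mirror interval, and the same holds with the two intervals exchanged. Every binary itinerary is therefore realized, and the entropy is at least $\log2$. ∎

## V. CONCLUSION

We have proved that two sequences of attractors occur in the sinusoidally driven system (1).

- As $f$ increases: doubled torus $\to$ collision with the unstable parent and SNA $\to\cdots\to$ single torus.
- As $\epsilon$ increases, for any prescribed $n$: 1-torus $\to$ 2-torus $\to\cdots\to 2^n$-torus $\to$ chaos $\to 2^n$-torus $\to\cdots\to$ 1-torus.

The first turns the SNA observed in Ref. [4], and the collision mechanism proposed there, into a theorem about the same equation. The second shows that the depth of its torus bubbles is unbounded.

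Both theorems concern slow, strong modulation, with $\epsilon$ near $1$ and $\omega_0^2<0$, while the gravitational coefficient $\omega_0^2+\Omega_0^2$ remains positive. They do not certify the particular parameter values simulated in Ref. [4]. Theorem 1 gives an SNA at one amplitude for each choice of the other parameters, and it does not describe the interval $(f_c,f_2)$. Theorem 2 does not describe the transitions between its listed stages. A proof of the direct passage from an SNA to chaos in this oscillator remains open.
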